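# Sharp thresholds for condensation of Bose particles through stimulated scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that alternating downward and upward stimulated scattering condenses almost every initial spectrum of $N$ bosons on $L$ levels into a single mode when $M=\sqrt\kappa N\ge L/2+3/2$, where $\kappa$ is the scattering coefficient. No seed or tuning of $\kappa N$ is needed, and the condensate fraction tends to one for large $L$. The threshold is optimal up to an additive constant. Gas and condensate coexist as attractors down to $M\approx\sqrt{2L}$, and we find the condensate fraction throughout this range. If the pulses conserve energy exactly, condensation occurs into at most two modes. The results hold for the discrete evolution equations at any fixed $L\ge128$ and $M$, provided $N$ is large enough.

## I. Introduction

In Bose-Einstein condensation a macroscopic number of particles gathers in one mode as a result of thermalization. This has been observed even for photons [1]. Condensation is also possible far from equilibrium. Examples are the Fröhlich condensate of pumped vibrations [2], Bose selection of several modes in driven systems [3,4], and nonlinear cascades into the ground state [5]. In these examples an asymmetry between forward and backward transition rates selects the occupied modes.

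Svidzinsky, Yuan and Scully [6] proposed a different mechanism, in which downward and upward scattering pulses of equal strength alternate. They found two localized stationary states. They also showed numerically that one Gaussian spectrum, with $\kappa N$ tuned close to unity, collapses into a single mode, that a weaker one spreads, and that an intense seed can absorb a weak background. They did not determine the critical occupation, the initial spectra that condense, or the stability of the localized states. We know of no later work that settles these questions.

In this paper we answer them for a finite band of levels in the weak-scattering regime. We show that a pair of pulses generates an effective attraction between particles, and that the limiting dynamics increases the sum of the entropy and an attraction term. This leads to the long-time phase diagram for almost all initial spectra (Theorem 1). We then treat pulses that conserve energy exactly (Theorem 2). Finally, we show that the single-mode state of Ref. [6] is unstable on an unbounded ladder, which is one reason to work with a finite band.

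Two of our tools have known antecedents. For backward diffusion equations on a lattice, Lyapunov functions and their second variations have been used to study spike formation and to single out states with one spike [7,8]; see also Ref. [9] on coarsening. The fact that gradient iterations avoid saddle points for almost all initial data is a standard consequence of stable manifold theory [10]. Our map is only approximately a gradient iteration, so we prove the version we need.

## II. Evolution equations and their weak-scattering limit

We consider equidistant levels $n=1,\dots,L$ with mean occupations $f_n$. One cycle consists of a downward pulse followed by an upward pulse:

$$
\tilde f_n=f_n+\kappa\,(j^-_n-j^-_{n-1}),\qquad j^-_n=f_{n+1}(1+f_n),\tag{1}
$$

$$
\bar f_n=\tilde f_n+\kappa'(j^+_{n-1}-j^+_n),\qquad j^+_n=\tilde f_n(1+\tilde f_{n+1}).\tag{2}
$$

No particles leave the band, so $j_0^\pm=j_L^\pm=0$ and $N=\sum f_n$ is conserved. We study two choices of $\kappa'$, and denote by $q$ the number of conserved quantities.

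* *Equal pulses* ($q=1$) have $\kappa'=\kappa$. These are the equations of Ref. [6].
* *Balanced pulses* ($q=2$) have $\kappa'=\kappa\sum j_n^-/\sum j_n^+$. The second pulse returns exactly the energy removed by the first, so the mean level $\bar n=\sum nf_n/N$ is also conserved.

We introduce

$$
\epsilon=\sqrt\kappa,\qquad x_n=\epsilon f_n,\qquad M=\epsilon N,\qquad x_0=x_{L+1}=0,
$$

and take $\kappa$ small at fixed $L\ge128$ and $M$. Let $\Omega$ be the set of positive vectors $x$ with $\sum x_n=M$ and, for balanced pulses, with a given $\bar n\in(1,L)$. "Almost every" refers to Lebesgue measure on $\Omega$.

Equation (1) gives $\tilde x_n=x_n+\epsilon x_n(x_{n+1}-x_{n-1})+O(\epsilon^2)$. Substituting this into $j_n^+$, we obtain

$$
\begin{aligned}
\epsilon(j_n^+-j_n^-)&=x_n-x_{n+1}+x_nx_{n+1}(x_{n+2}+x_{n+1}-x_n-x_{n-1})+O(\epsilon)\\
&=x_nx_{n+1}(\mu_{n+1}-\mu_n)+O(\epsilon).
\end{aligned}
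$$

Here

$$
\mu_n=\frac1{x_n}+(Bx)_n=\frac{\partial F}{\partial x_n},\qquad (Bx)_n=x_{n-1}+2x_n+x_{n+1},\tag{3}
$$

$$
F(x)=\sum_{n=1}^L\ln x_n+\frac12\sum_{n=0}^L(x_n+x_{n+1})^2 .\tag{4}
$$

The first term of $F$ is the Bose entropy at large occupation, up to a constant. The second is the attraction. It arises because each upward pulse acts on a spectrum already changed by the downward pulse. The eigenvalues of the matrix $B$ lie strictly between $0$ and $4$.

Since $\epsilon^2j_n^\pm=x_nx_{n+1}+O(\epsilon)$, one cycle is the map

$$
T(x)=x+\kappa W(x,\epsilon),\qquad W_n(x,0)=I_{n-1}-I_n,\qquad I_n=x_nx_{n+1}(\mu_{n+1}-\mu_n-\beta),\tag{5}
$$

with $I_0=I_L=0$. For equal pulses $\beta=0$ and $W$ is a polynomial in $x$ and $\epsilon$. For balanced pulses $\beta$ is fixed by $\sum I_n=0$, and $W$ is smooth near $\Omega\times\{0\}$.

The field $W(x,0)$ is a gradient. Indeed, a vector tangent to $\Omega$ can be written uniquely as $v_n=J_{n-1}-J_n$, where $J_0=J_L=0$ and, for balanced pulses, $\sum J_n=0$. In the metric $g(v,v)=\sum_{n=1}^{L-1}J_n^2/(x_nx_{n+1})$ we have

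$$
g\big(W(x,0),v\big)=\sum_nJ_n(\mu_{n+1}-\mu_n)=\sum_n\mu_nv_n=dF(v).\tag{6}
$$

One should note that equal pulses do not conserve energy exactly, contrary to the description in Ref. [6]. The rate of change of $\sum nx_n$ in the limit is

$$
\sum I_n=x_1-x_L+\sum x_nx_{n+1}(x_{n+1}-x_n),
$$

which is generally nonzero even for spectra far from the band edges. This is why we also consider balanced pulses.

## III. Stable stationary spectra

Here we study the critical points of $F$ on $\Omega$. They satisfy

$$
x_n\big[\nu_n-(Bx)_n\big]=1,\tag{7}
$$

where $\nu_n=\mu_n$ is constant for $q=1$ and affine in $n$ for $q=2$. We call a critical point *stable* if the second variation

$$
Q(v)=v^TBv-\sum_n v_n^2/x_n^2
$$

is nonpositive on the tangent space of $\Omega$. This space has codimension $q$. Hence, at a stable point, $Q$ cannot be positive definite on any subspace of dimension $q+1$.

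### A. The number of critical points is finite

A bounded complex affine algebraic set is finite. It therefore suffices to show that the complex solutions $(x,\nu)$ of Eq. (7) and the $q$ constraints are bounded.

Suppose that a sequence of solutions has norm $R\to\infty$. Along a subsequence, $(x,\nu)/R\to(y,\nu^0)\neq0$. The limit obeys $y_n[\nu_n^0-(By)_n]=0$, together with the homogeneous constraints. Consequently $y^\dagger By=\sum y_n^*\nu_n^0=0$, so $y=0$ and $\nu^0\ne0$. Equation (7) then gives $Rx_n\to1/\nu_n^0$ wherever $\nu_n^0\neq0$.

If $\nu^0$ has no zero, then $\sum x_n\to0$, which is impossible. Otherwise $q=2$ and $\nu_n^0=b(n-k)$ for some level $k$ and some $b\ne0$. In that case

$$
RM(\bar n-k)=R\sum_n(n-k)x_n\to (L-1)/b .
$$

This is also impossible, since the left side either vanishes or diverges.

### B. Stability forces concentration

Let $x$ be stable, and put $X=\max_n x_n$.

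Every principal submatrix of $B$ of size 2 has eigenvalues at least $1$. Every one of size 3 has eigenvalues at least $2-\sqrt2>9/16$. Testing $Q$ on vectors supported on $q+1$ levels, we conclude that

$$
\begin{aligned}
&q=1:\ \text{at most one level has }x_n>1,\\
&q=2:\ \text{at most two levels have }x_n>4/3 .
\end{aligned}\tag{8}
$$

Next, take an interval of $\ell$ consecutive levels on which the $x_n$ sum to $S$. Let $v_n=x_n$ on the interval and $v_n=0$ elsewhere. The Cauchy-Schwarz inequality gives

$$
Q(v)=\sum_n(v_n+v_{n+1})^2-\ell\ \ge\ \frac{4S^2}{\ell+1}-\ell .
$$

This is positive if $S\ge\ell/2+1/4$, and we then call the interval *heavy*. Intervals separated by at least one level give $Q$-orthogonal vectors. Thus there are at most $q$ mutually separated heavy intervals.

We now scan the ladder upward. Whenever the current interval first becomes heavy, we set aside its last level and the following level, if there is one, and start a new interval. This removes $p\le2q$ levels and leaves at most $q+1$ intervals, none of them heavy. Therefore $M<pX+(L-p)/2+(q+1)/4$. If $M>L/2$, then $X>1/2$, and we obtain

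$$
M<\frac L2+2qX-\frac{3q-1}{4}.\tag{9}
$$

### C. Gas or single-mode condensate

For equal pulses, we show that a stable point is either a *gas*, with all $x_n<1$, or a *condensate*. The latter has one level $k$ with $x_k=X$, where

$$
X>\sqrt{L/2}-2,\qquad \frac{L-1}{2X+3}<M-X<\frac{L+1}{2X-6},\qquad x_n<\frac1{X-3}\ \ (n\ne k).\tag{10}
$$

Suppose that $x_k=X\ge1$. By Eq. (8), all other $x_n$ are at most $1$. Equation (7) gives $2X<\nu\le2X+3$, and $1/x_n<\nu$ for every $n$.

There are $\ell\ge L-3$ levels at distance at least 2 from $k$. Take $v_n=-1/\ell$ on these levels, $v_k=1$, and $v_n=0$ otherwise. This vector is tangent to $\Omega$, and $Q(v)>2-X^{-2}-\nu^2/\ell$. Stability therefore requires

$$
(2X+3)^2>(2-X^{-2})(L-3).
$$

In particular $L-3<25X^2$. Inserting this back, and using $L\ge128$, we find

$$
(2X+3)^2>2L-31\ge(\sqrt{2L}-1)^2 .
$$

Thus $X>\sqrt{L/2}-2\ge6$. Equation (7) now gives $1/x_n>2X-4$ at the distant levels and $1/x_{k\pm1}>X-3$ at the neighbors. Summing these bounds, and the lower bounds $x_n>1/(2X+3)$, proves Eq. (10).

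### D. Existence of the two phases

We construct local maxima of $F$ for equal pulses by maximizing it under additional bounds on the $x_n$. The maximum exists because $F\to-\infty$ when any $x_n\to0$. By the multiplier rule, $\mu_n\ge\nu$ where an upper bound is attained, $\mu_n\le\nu$ where a lower bound is attained, and $\mu_n=\nu$ elsewhere. If no bound is attained, the maximizer is a local maximum on $\Omega$.

*Gas.* Let $M<L/2-9/8$, and impose $x_n\le1/2$ for all $n$. Any level with $x_n=1/2$ has $\mu_n\le4$. If such a level exists, then $\nu\le4$, and so $\mu_n\le4$ everywhere. With $\delta_n=1/2-x_n$ and $\Delta\delta_n=\delta_{n+1}-2\delta_n+\delta_{n-1}$, this reads

$$
\Delta\delta_n\ge4\delta_n^2/x_n\ge8\delta_n^2,\qquad\delta_0=\delta_{L+1}=1/2 .
$$

The sequence $\phi_n=9/[8(n+1)(n+2)]$ satisfies $\phi_0>1/2$ and, for $n\ge1$,

$$
\Delta\phi_n=\frac{27}{4n(n+1)(n+2)(n+3)}\le8\phi_n^2 .
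$$

Hence $\psi_n=\phi_n+\phi_{L+1-n}$ obeys $\Delta\psi_n\le8\psi_n^2$ and exceeds $\delta_n$ at both ends. At a positive maximum of $\delta-\psi$ we would have $0\ge\Delta(\delta-\psi)\ge8(\delta^2-\psi^2)>0$. So $\delta\le\psi$, and

$$
L/2-M=\sum_{n=1}^L\delta_n\le2\sum_{n\ge1}\phi_n=9/8,
$$

which contradicts the assumption. We have thus found a local maximum with all $x_n<1/2$. It is symmetric under $n\to L+1-n$, because $F$ is strictly concave in the region $x_n\le1/2$.

*Condensate.* Let $X_0=1+\sqrt{L/2}\ge9$ and $M>2X_0$. Choose any level $k$, and impose $x_k\ge X_0$ and $x_n\le1/2$ for $n\ne k$. Then $\nu\ge\mu_k>2x_k$. A level with $x_n=1/2$ would have $\mu_n\le x_k+7/2<\nu$, so no upper bound is attained. At the levels not adjacent to $k$ we then have $1/x_n\ge\nu-2>\sqrt{2L}$. It follows that

$$
\sum_{n\ne k}x_n<1+L/\sqrt{2L}=X_0 .\tag{11}
$$

Thus $x_k>M-X_0>X_0$, and the lower bound is not attained either.

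## IV. Photon condensation from almost every initial spectrum

We can now state the main result.

**Theorem 1.** *Fix $L\ge128$ and $M>0$, and let $\kappa=(M/N)^2$. For all sufficiently large $N$, under equal pulses, almost every initial spectrum becomes and remains either a gas, with all $x_n<1$, or a condensate in one fixed level $k$, satisfying Eq. (10). Moreover:*

*(a) If $M<\sqrt{2L-2}-3/2$, almost every spectrum becomes a gas, with $f_n<2N/L$ for all $n$.*

*(b) If $M<L/2-9/8$, a nonempty open set of spectra remains a gas. If $M>\sqrt{2L}+2$, every level is the condensate level for a nonempty open set of spectra.*

*(c) If $M\ge L/2+3/2$, almost every spectrum converges exponentially to a stationary state of Eqs. (1) and (2) in which one level has*

$$
\frac{f_k}{N}>1-\frac{L+1}{2M(M-5)} .\tag{12}
$$

To prove this, we first relate the discrete map to the critical points of $F$. The following lemma holds for both kinds of pulses.

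**Lemma.** *Fix a compact set $K\subset\Omega$ and $\eta>0$. For all sufficiently small $\kappa$:*

*(i) Almost every orbit starting in $K$ eventually stays within distance $\eta$ of one stable critical point.*

*(ii) If $Q$ is negative definite on the tangent space at that point, the orbit converges exponentially to a fixed point of $T$.*

*(iii) Each local maximum of $F$ has a neighborhood, independent of $\kappa$, whose orbits stay within distance $\eta$ of it.*

*Proof.* Enlarge $K$ to a compact set $\{F\ge F_0\}$ whose interior contains all the critical points. Near each critical point $x^*$ we use the Euclidean norm defined by $g$ at $x^*$. By Eq. (6), the operator $A=D_xW(x^*,0)$ is self-adjoint, and $g(v,Av)=Q(v)$. Let $\sigma>0$ be a lower bound on the moduli of the nonzero eigenvalues of these finitely many operators.

Choose $r$ so small that the balls of radius $2r$ about the critical points are disjoint, lie in $K$, and lie within distance $\eta$ of their centers. We also require $\|D_xW(x,\epsilon)-A\|\le\sigma/8$ on these balls for small $\epsilon$, and $F\le F(x^*)$ on the balls about local maxima.

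*Trapping.* Uniformly on $K$, each step has length $O(\kappa)$, and

$$
F(Tx)-F(x)=\kappa\left[\,|\mathrm{grad}\,F|_g^2+O(\epsilon)\right].\tag{13}
$$

Crossing the shell between radii $r/2$ and $r$ takes at least of order $1/\kappa$ steps. It therefore increases $F$ by at least some $h>0$ independent of $\kappa$. Choose $\rho<r/4$ such that $|F-F(x^*)|<h/3$ on each ball of radius $2\rho$.

For small $\kappa$, every step starting outside the $\rho$-balls increases $F$ by at least a fixed multiple of $\kappa$. Every step starting in a $\rho$-ball ends in the concentric $2\rho$-ball. Thus $K$ is invariant, and every orbit visits the $\rho$-balls infinitely often.

Suppose that an orbit leaves the $r$-ball of $x^*$ after a visit to its $\rho$-ball, and next visits the $\rho$-ball of $y^*$. Then $F(y^*)>F(x^*)+h/3$. This can happen only finitely many times, so the orbit eventually stays in one $r$-ball. If $x^*$ is a local maximum, such an exit cannot happen at all, since it would give $F>F(x^*)$ within the $2r$-ball. This proves (iii).

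*Unstable points.* Let $x^*$ be unstable, and consider two orbits that stay in its $r$-ball forever. Write their difference as $d=d_++d_-$, where $d_+$ lies in the positive eigenspace of $A$ and $d_-$ is orthogonal to it. If $|d_+|\ge|d_-|$, then after one cycle

$$
|d'_+|\ge(1+3\kappa\sigma/4)|d_+|,\qquad |d'_-|\le(1+\kappa\sigma/4)|d_+| .
$$

The inequality $|d_+|\ge|d_-|$ persists, and $d_+$ grows exponentially unless $d=0$. Distinct points whose orbits stay in the ball must therefore satisfy $|d_+|<|d_-|$. Such points lie on a Lipschitz graph of positive codimension and form a null set. The map $T$ is a local diffeomorphism, because $DT=1+O(\kappa)$. All preimages of this set are therefore null, which proves (i).

*Convergence.* If $A$ is negative definite, then $\|DT\|\le1-7\kappa\sigma/8$ on the $r$-ball, while $|Tx^*-x^*|=O(\kappa\epsilon)$. Hence $T$ is a contraction of the closed ball into itself. This proves (ii). ∎

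*Proof of Theorem 1.* For equal pulses the restriction to a compact set can be removed. When $\kappa(N+1)\le1$, the map preserves the closed simplex $\bar\Omega$. On this simplex the limiting flow $\dot x=W(x,0)$ satisfies $\dot x_n\ge x_{n-1}+x_{n+1}-Cx_n$ for a constant $C$. In unit time it therefore carries $\bar\Omega$ into a compact subset of $\Omega$.

By the usual error estimate for Euler's method, $\lfloor1/\kappa\rfloor$ cycles reproduce this flow with uniform error $O(\epsilon)$. So all orbits enter a fixed compact subset of $\Omega$. Preimages of null sets are again null, since $DT=1+O(\kappa)$ on $\bar\Omega$.

There are finitely many stable points, so any strict inequality that they satisfy also holds within a sufficiently small distance $\eta$ of them. The alternative between gas and condensate now follows from Sec. III C and part (i) of the Lemma. Statement (b) follows from Sec. III D and part (iii).

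For (a), Eq. (10) shows that a condensate requires

$$
M>X+\frac{L-1}{2X+3}\ge\sqrt{2L-2}-\frac32 .
$$

Below this value every stable point is a gas. Since some $x_n\le M/L$, we have $\nu>L/M$. As $8M<L$, Eq. (7) gives $1/x_n>L/M-4>L/(2M)$ for all $n$.

For (c), Eq. (9) gives $X>1$, so every stable point is a condensate. Equation (10) gives

$$
(M-X)(X-3)<(L+1)/2<M .
$$

The two factors sum to $M-3$, and the second exceeds 3. If the first were at least 2, their product would be at least $2(M-5)>M$. Hence $X>M-2$, and Eq. (12) follows from Eq. (10).

Finally, a tangent vector satisfies $v_k^2\le(L-1)\sum_{n\ne k}v_n^2$. Using $B<4$ and the last inequality in Eq. (10), we find

$$
Q(v)\le\left[4L-(X-3)^2\right]\sum_{n\ne k}v_n^2 .
$$

The bracket is negative, because $X-3>(L-7)/2>2\sqrt L$. Part (ii) of the Lemma gives exponential convergence. ∎

Statements (b) and (c) locate the onset of unavoidable condensation between $M=L/2-9/8$ and $M=L/2+3/2$. The critical mean occupation is therefore

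$$
\frac NL=\frac1{2\sqrt\kappa}\left[1+O(1/L)\right].\tag{14}
$$

Equation (10) also determines the condensate fraction in the bistable range. For large $L$ it gives $X(M-X)=(L/2)[1+o(1)]$ and $M-X\le X[1+o(1)]$. Taking first $N$ and then $L$ large, we obtain

$$
\frac{f_k}{N}=\frac12\left(1+\sqrt{1-\frac{2L}{\kappa N^2}}\right)+o(1),\qquad \kappa N^2\ge2L .\tag{15}
$$

Thus the condensate appears discontinuously, already holding about half of the particles.

## V. Condensation with exact conservation of energy

A second conservation law allows a second macroscopically occupied mode, but not a third.

**Theorem 2.** *Fix $L\ge128$, $M>0$, $\bar n\in(1,L)$ and $\delta>0$, and let $\kappa=(M/N)^2$. For all sufficiently large $N$, balanced pulses have the following properties.*

*(a) Suppose $D=M-L/2>0$. For almost every initial spectrum with all $f_n\ge\delta N$, there are two levels outside which the fraction of particles eventually stays below*

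$$
\frac{14}{L}+\frac{36(1+\ln L)}{D}.\tag{16}
$$

*(b) If $M<L/2-9/8$ and $\bar n=(L+1)/2$, a nonempty open set of spectra remains a gas.*

*(c) Let $w=\min(\bar n-1,L-\bar n)/(L-1)$. If $wM>\sqrt{2L}+2$, then for a nonempty open set of spectra, levels $1$ and $L$ each retain more than $wN/2$ particles.*

The bound (16) tends to zero for large $L$ as soon as $D\gg\ln L$. By (b), the threshold $L/2$ cannot be lowered to leading order. By (c), two modes cannot be replaced by one.

*Proof.* By the Lemma, it suffices to establish the corresponding statements for critical points.

For (a), consider a stable point. Equation (9) gives $X>D/4$. The affine function $\nu_n$ is positive, and it exceeds $2X$ at the most occupied level. Hence $\nu_n\ge2Xd_n/(L-1)$, where $d_n$ is the distance from an end of the ladder at which $\nu$ is smallest.

Apart from the two most occupied levels, Eq. (8) gives $x_n\le4/3$. At a level that is neither one of these two nor adjacent to them, Eq. (7) yields $x_n\nu_n\le1+64/9<9$. We use this bound when $d_n\ge1$. For the end level and the at most four neighbors we use $x_n\le4/3$. The sum of $x_n$ outside the two main levels is then less than

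$$
7+\frac{9L(1+\ln L)}{2X}<7+\frac{18L(1+\ln L)}{D}.
$$

Dividing by $M>L/2$ gives Eq. (16).

For (b), the gas of Sec. III D is symmetric. It has $\bar n=(L+1)/2$, and it remains a local maximum when the second constraint is imposed.

For (c), we maximize $F$ on $\Omega$ subject to $x_1,x_L\ge X_0$ and $x_n\le1/2$ at the other levels. This set is nonempty because $wM>2X_0$. The multiplier $\nu_n$ is now affine, with $\nu_1>2x_1$ and $\nu_L>2x_L$. Therefore $\nu_n>2X_0$ everywhere, and

$$
\nu_2>2x_1\frac{L-2}{L-1}>x_1+\frac72 ,
$$

with the analogous inequality for $\nu_{L-1}$. As in Sec. III D, no upper bound is attained, and the interior levels have total occupation less than $X_0$. The two constraints then imply $x_1,x_L>wM-X_0>wM/2>X_0$. The maximizer is thus a local maximum with the required occupations. ∎

## VI. Uniform and localized states on an unbounded ladder

Here we take equal pulses on a doubly infinite ladder, without the scaling of Sec. II.

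Consider first the uniform state $f_n=f$, with $0<\kappa<1$. Linearizing Eqs. (1) and (2), we find that one cycle multiplies a perturbation $e^{in\theta}$ by

$$
[1-\kappa(1-\cos\theta)]^2+\kappa^2(1+2f)^2\sin^2\theta .
$$

This exceeds one for some $\theta$ exactly when

$$
f>f_c=\tfrac12\left(\kappa^{-1/2}-1\right),
$$

in agreement with Eq. (14). The two unseeded simulations of Ref. [6] fall on opposite sides of this value. The spectrum that condensed had peak occupation $20$ and $f_c\approx16.2$. The one that spread had peak occupation $2$ and $f_c\approx4.8$.

Next we show that the localized state of Ref. [6],

$$
f_0=c/\kappa,\qquad f_1=c,\qquad c=1-\kappa,
$$

with all other levels empty, is linearly unstable for small $\kappa$. The downward pulse turns this state into its mirror image under $n\to-n$, and the upward pulse is the mirror image of the downward one. A perturbation $\alpha_n$ with $\tilde\alpha_n=\lambda\alpha_{-n}$ is therefore multiplied by $\lambda^2$ in each cycle.

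Linearizing Eq. (1) gives $\tilde\alpha_n=c\alpha_n+\kappa\alpha_{n+1}$ for $n\le-2$ and $n\ge3$, together with

$$
\tilde\alpha_{-1}=2c\alpha_{-1}+\kappa\alpha_0,\qquad
\tilde\alpha_1=\kappa(1+c)\alpha_2-\kappa c\alpha_0,\qquad
\tilde\alpha_2=c^2\alpha_2+\kappa\alpha_3 .
$$

Particle conservation fixes $\tilde\alpha_0$. For $0<\zeta<1$, put $\lambda=\sqrt{(c+\kappa\zeta)(c+\kappa/\zeta)}$ and $P=\lambda/(c+\kappa\zeta)$. Substitution shows that

$$
\alpha_{-n}=\zeta^n\ \ (n\ge2),\qquad\alpha_{-1}=\zeta(\zeta+1/c),\qquad\alpha_2=P\zeta^2/c,\qquad\alpha_n=P\zeta^n\ \ (n\ge3)
$$

solves $\tilde\alpha_n=\lambda\alpha_{-n}$ for $|n|\ge2$. The equation at $n=1$ determines $\alpha_0$, and that at $n=-1$ determines $\alpha_1$. The equation at $n=0$ then holds if $\sum\alpha_n=0$.

For $\zeta=1-s\kappa$ with $1/2\le s\le2$, we find $\alpha_0=-2/\kappa+O(1)$, $\alpha_1=O(1)$, and

$$
\sum_n\alpha_n=\frac2\kappa\left(\frac1s-1\right)+O(1).
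$$

By continuity, this sum vanishes at some $s=1+O(\kappa)$. Hence

$$
\lambda^2=1+\kappa c(1-\zeta)^2/\zeta=1+\kappa^3+O(\kappa^4).
$$

The growing mode moves particles from the condensate into the empty levels. For $\kappa=0.000892$, the leading-order growth time is $\kappa^{-3}\approx1.4\times10^9$ cycles. This is longer than the $2\times10^8$ scattering events simulated in Ref. [6].

## VII. Discussion and summary

We have shown that condensation by alternating stimulated scattering is the generic long-time behavior of a sufficiently populated band. Equal pulses give three regimes:

* For $\sqrt\kappa N\lesssim\sqrt{2L}$, the particles end in a gas.
* For $\sqrt{2L}\lesssim\sqrt\kappa N\lesssim L/2$, the outcome depends on the initial spectrum, and the condensate fraction is given by Eq. (15).
* For $\sqrt\kappa N\gtrsim L/2$, almost every spectrum condenses into one mode, which contains all but a fraction $O(1/L)$ of the particles.

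Both boundaries are determined up to additive constants. Any level can host the condensate, and exact conservation of energy permits at most one additional macroscopically occupied mode above the upper threshold. The quantity that increases in the limiting dynamics is $F$, rather than the entropy alone.

Our results concern the rate equations (1) and (2), and do not include fluctuations of the occupation numbers. We have not estimated how large $N$ must be for given $L$ and $M$. Since $\kappa N=M^2/N$ is small in our regime, Theorems 1 and 2 do not cover the particular simulations of Ref. [6], where $\kappa N\approx1$. Global convergence at finite $\kappa N$ remains open.
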